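\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hdr}{H_{\textup{dR}}}
\newcommand{\het}{H_{\textup{\'et}}}
\newcommand{\hst}{H_{\textup{st}}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Dst}{\operatorname{D}_{\textup{st}}}
\newcommand{\Bst}{\mathbf{B}_{\textup{st}}}
\newcommand{\Bcris}{\mathbf{B}_{\textup{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\textup{dR}}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\nekovar}{Nekov\'a\v r}
\newcommand{\hnek}{h_{\operatorname{Nek}}}
\newcommand{\hcg}{h_{\operatorname{CG}}}
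\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Comparing $p$-adic heights on a small disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Besser's theorem that the Coleman--Gross height pairing, defined with Vologodsky integration, equals \nekovar's for curves with semi-stable reduction. The main step is reduced to divisors supported in one small disc, where it follows by writing down a one-parameter group of connections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $C$ be a smooth, complete, geometrically connected curve over a number field $F$, and let $p$ be a prime. Given the auxiliary data listed in Section~\ref{sec:height}, there are two $\Qp$-valued height pairings on the group $\Div_0(C)$ of divisors of degree zero. \nekovar's pairing $\hnek$~\cite{Nek93} is built from Galois cohomology. The Coleman--Gross pairing $\hcg$~\cite{CG89} is built from $p$-adic integrals of differentials of the third kind, and it is defined for any reduction if one uses Vologodsky's integral~\cite{Vol03}. Besser showed that the two agree, first for good reduction~\cite{Bes04} and then in the following generality.

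\begin{theorem}[{\cite[Theorem~1.1]{Bes22}}]\label{mainthm}
If $C$ has semi-stable reduction at all primes above $p$, and both pairings are formed with the same auxiliary data, then $\hnek(y,z)=\hcg(y,z)$ for all $y,z\in\Div_0(C)$.
\end{theorem}

The purpose of this note is to give a simpler proof. The difficulty lies at a place above $p$. There Coleman and Gross normalize their differentials by the logarithm $\Psi$ of the universal vector extension of the Jacobian, whereas \nekovar\ uses a splitting compatible with Frobenius and monodromy. To show that these agree, \cite{Bes22} describes $\Psi$ by double indices of Vologodsky integrals~\cite{Bes05}, converts these into Coleman integrals by the theorem of Besser and Zerbes~\cite{BZ23}, and proves a formula for the resulting pairing in terms of harmonic cochains on the dual graph.

We replace all of this by three observations.
\begin{enumerate}
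\item The difference of the two projections depends only on the linear equivalence class of the residue divisor. So it suffices to treat a form $\omega$ with residue divisor $x-x'$, where $x$ and $x'$ lie in one very small disc.
\item Frobenius and monodromy do not change when a puncture moves inside a residue disc. Hence, away from the disc, the equivariant projection of $\omega$ is the class of $\omega$ itself.
\item The same is true of $\Psi(\omega)$, because the connection defined by $\omega$ lies on an explicit one-parameter subgroup.
\end{enumerate}
We also express \nekovar's local height as a single cup product. This removes the need for the reciprocity law for differentials of the third kind, with which the proofs in~\cite{Bes04,Bes22} end.

The substantial results that we quote are also inputs to~\cite{Bes22}. They are the comparison theorems of $p$-adic Hodge theory, the Bloch--Kato description of the Kummer map, and the Coleman--Iovita description of Frobenius and monodromy. From the last we need only the qualitative statement in~(2). In addition we use rigid GAGA.

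Several ideas below come from earlier work. The use of the generalized Jacobian, and Lemma~\ref{thetalog} with its proof, are Besser's~\cite{Bes04,Bes22}. Reduction to a neighborhood of the origin is the method of Zarhin~\cite{Zar96} and Colmez~\cite{Colm98}. Lemma~\ref{lift} is a form of \nekovar's analysis of semi-stable extensions; see also~\cite[Section~2]{BH26} and Vologodsky's construction of canonical paths. In the crystalline case the local height is read off from Hodge and Frobenius splittings in~\cite[Section~3]{BDMTV19}. The closest antecedents of (2) and (3) are the restriction to a wide open in~\cite[Section~6]{Bes04}, for good reduction, and the differentiation of families of forms in~\cite[Section~3]{Bes05}.

Section~\ref{sec:height} recalls the pairings and reduces the theorem to a local statement at the places above $p$. Section~\ref{sec:cup} writes the Vologodsky integral as a cup product. Section~\ref{sec:psi} carries out (1)--(3), and Section~\ref{sec:end} concludes.

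\section{The two height pairings}
\label{sec:height}

The auxiliary data are
\begin{itemize}
\item a continuous character $\ell=(\ell_v):\mathbb{A}_F^\times/F^\times\to\Qp$;
\item for each $v|p$, a complement $W_v$ to the holomorphic forms in $\hdr^1(C\otimes F_v)$.
\end{itemize}
The definition of $\hcg$ requires that $\ell_v=t_v\circ\log_v$ for $v|p$, where $\log_v:F_v^\times\to F_v$ is a branch of the logarithm and $t_v:F_v\to\Qp$ is $\Qp$-linear. This branch is used both for integration and for the embedding $\Bst\subset\BdR$.

Both pairings depend only on divisor classes, so we may take $y$ and $z$ to be non-zero with disjoint supports $Y$ and $Z$. The pairings are then sums over the finite places,
\[
 \hcg(y,z)=\sum_v h_v(y,z)\;,\qquad \hnek(y,z)=\sum_v h'_v(y,z)\;.
\]
To describe the terms, fix $v$ and write $K=F_v$, $X=C\otimes K$, $H=\hdr^1(X)$, $W=W_v$ and $\log=\log_v$. Let $J$ be the Jacobian of $X$ and let
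\[
 0\to T_Z\to J_Z\to J\to 0
\]
be the generalized Jacobian with modulus $Z$~\cite[Chapter~V]{Ser59}. The divisor $y$ has a class $[y]\in J_Z(K)$, and $z$ is a character of the torus $T_Z$. If $y=\dv f$, then $[y]\in T_Z(K)$ and $z([y])=f(z)$.

We start with the Coleman--Gross terms. For $v\nmid p$ one sets $h_v(y,z)=\ell_v(\pi)\,(y\cdot z)$, with $\pi$ a uniformizer. Here $(y\cdot z)$ is the intersection number on a regular model, the closure of $z$ being corrected by a vertical $\Q$-divisor so as to be orthogonal to all components of the special fiber. It satisfies $(\dv f\cdot z)=\ord f(z)$.

For $v|p$ let $J^\natural$ be the universal vector extension of $J$. By~\cite[Chapter~I]{MM74} it classifies line bundles with connection on $X$, that is, classes in $\mathbb{H}^1(X,\OO^\times\xrightarrow{\dlog}\Omega^1)$, and accordingly
\begin{equation}\label{lie}
 \Lie J^\natural=\mathbb{H}^1(X,\OO\xrightarrow{d}\Omega^1)=H\;.
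\end{equation}
A differential $\omega$ of the third kind with residue divisor $y$ defines the point $(\OO(y),\nabla)$ of $J^\natural(K)$, where $\nabla 1=\omega\otimes 1$. Its logarithm is denoted $\Psi(\omega)\in H$~\cite[Section~2]{CG89}. The map $\Psi$ is additive, is the identity on holomorphic forms, and kills the forms $\dlog f$. So there is a unique form $\omega_y$ of the third kind with residue divisor $y$ and $\Psi(\omega_y)\in W$, and one sets
\[
 h_v(y,z)=t_v\Big(\int_z\omega_y\Big)\;.
\]
The Vologodsky integral commutes with finite extensions of $K$, and for $Y\subset X(K)$ it is given by Zarhin's formula (see \cite[Theorem~B]{Vol03} and \cite[Section~2]{Bes04})
\begin{equation}\label{zarhin}
 \int_z\omega=\omega\big(\log_{J_Y}[z]\big)\;.
\end{equation}
Here $H^0(X,\Omega^1(\log Y))$ is identified with the space of invariant differentials on $J_Y$. The homomorphism $\log_{J_Y}:J_Y(K)\to\Lie J_Y$ is the Lie logarithm near the origin and is given by the branch $\log$ on $T_Y(K)$.

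We turn to \nekovar's terms~\cite[Sections~4 and~7]{Nek93}. Let $V=V_pJ=\het^1(\overline X,\Qp(1))$, a bar denoting extension to an algebraic closure. The geometric mixed extension is $E_{Y,Z}=\het^1(\overline X-\overline Y;\overline Z,\Qp(1))$. It is an extension of the space of $\Qp$-divisors of degree zero supported on $\overline Y$ by $\het^1(\overline X;\overline Z,\Qp(1))=V_pJ_Z$. Its pullback along $y$ has class $\kappa[y]\in H^1(K,V_pJ_Z)$, where $\kappa$ is the Kummer map (for these standard facts see~\cite[Section~5]{Bes04}). Pushing out along $z:V_pT_Z\to\Qp(1)$ we obtain an extension and a class
\[
 0\to\Qp(1)\to V_z\to V\to0\;,\qquad c\in H^1(K,V_z)\;.
\]
From $c$ one extracts an element $u=u(y,z)$ of $H^1(K,\Qp(1))=K^\times\widehat\otimes\,\Qp$. If $v\nmid p$, then $H^0(K,V)=H^1(K,V)=0$ and $u$ is the unique preimage of $c$. If $v|p$, then $c$ is semi-stable. \nekovar\ shows that $\Dst(V_z)\to\Dst(V)$ has a unique section $s$ commuting with Frobenius and monodromy, and that
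\[
 \hst^1(K,V_z)=H^1(K,\Qp(1))\oplus\exp(s(W))\;.
\]
Here $\exp$ is the Bloch--Kato exponential, and $W$ lies in $H=\DR(V)=\Dst(V)\otimes K$, where $\DR$ is Fontaine's de Rham functor. In this case $u$ is defined by
\begin{equation}\label{defu}
 c=u+\exp(s(w))\;,\qquad w\in W\;.
\end{equation}
In both cases $h'_v(y,z)=\ell_v(u)$. (\nekovar's formula has a minus sign, and the identification $V^\ast(1)\cong V$ involves a choice of sign. We have absorbed the first into the second, so that as usual $h'_v(\dv f,z)=\ell_v(f(z))$.)

Theorem~\ref{mainthm} therefore follows from a local statement.

\begin{theorem}\label{locthm}
If $v\nmid p$, then $\ord u=(y\cdot z)$. If $v|p$, then $\log u=\int_z\omega_y$.
\end{theorem}

The formation of $u$ and $\omega_y$ commutes with a finite extension $K'/K$, with $W$ replaced by $W\otimes K'$. Both sides of the first identity get multiplied by the ramification index, and both sides of the second are unchanged. We may thus enlarge $K$, and we assume from now on that $Y,Z\subset X(K)$. For $v|p$ we also fix a regular, strictly semi-stable model $\XX$ whose components and double points are defined over the residue field. After a further extension and a blowup, the special fiber has at least two components and at least two smooth rational points.

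The following lemma will be used three times.

\begin{lemma}\label{small}
Let $\Sigma\subset X(K)$ be finite and let $\Delta$ be a non-empty open subset of $X(K)-\Sigma$. Let $\delta$ be a homomorphism from the group of divisors of degree zero supported on $X(K)-\Sigma$ to a $\Q$-vector space. If $\delta$ kills the principal divisors and the divisors $x-x'$ with $x,x'\in\Delta$, then $\delta=0$.
\end{lemma}
\begin{proof}
Let $g$ be the genus and fix $x'\in\Delta$. The map $X^g\to J$, $(x_i)\mapsto\sum(x_i-x')$, is generically \'etale, so it is \'etale at some point of the Zariski dense set $\Delta^g$. Hence the differences of points of $\Delta$ generate an open subgroup of $J(K)$. It has finite index since $J(K)$ is compact. So $\delta$ kills a non-zero multiple of every divisor.
\end{proof}

The case $v\nmid p$ is well known~\cite[Proposition~II.2.16]{Nek95}, and the lemma gives it at once.

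\begin{proof}[Proof of Theorem~\ref{locthm} for $v\nmid p$]
Apply Lemma~\ref{small} with $\Sigma=Z$ to $y\mapsto\ord u(y,z)-(y\cdot z)$. For $y=\dv f$ both terms equal $\ord f(z)$. For $y=x-x'$, with $x,x'$ in a small enough $\Delta$, both vanish. Indeed, $[y]$ lies in a pro-$l$ subgroup of $J_Z(K)$ with $l\ne p$, so $\kappa[y]=0$. Also, $x$ and $x'$ meet the same component of the special fiber and have the same intersection number with the closure of $z$.
\end{proof}

\section{The integral as a cup product}
\label{sec:cup}

From now on $v|p$. Let $q=p^d$ be the order of the residue field. For a semi-stable representation $E$, the space $\DR(E)=\Dst(E)\otimes K$ carries the $K$-linear operators $\Phi=\varphi^d$ and $N$, with $N\Phi=q\Phi N$. A superscript $(\mu)$ will denote the generalized $\mu$-eigenspace of $\Phi$. We use the following standard facts.

\begin{itemize}
\item[(a)] \emph{Comparison}~\cite{Fal89,Fal02}. We have $\DR(E_{Y,Z})=\hdr^1(X-Y;Z)$, functorially and compatibly with residues and cup products, also when $Y$ or $Z$ is empty. Because of the Tate twist, $F^0=H^0(X,\Omega^1(\log Y))$. The representation $E_{Y,Z}$ is semi-stable, being de Rham with semi-stable graded pieces~\cite[Th\'eor\`eme~6.2]{Ber02}.

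\item[(b)] \emph{Monodromy}~\cite{Mok93,CI99}. The map $N:H^{(1)}\to H^{(1/q)}$ is bijective. This is part of the monodromy-weight theorem for curves.

\item[(c)] \emph{Duality.} The cup product $\pair{~,~}$ pairs $\hdr^1(X-Y;Z)$ with $\hdr^1(X-Z;Y)$, and $\pair{m',m}=-\pair{m,m'}$. As it comes from a Galois equivariant pairing into $\Qp(1)$, it satisfies
\[
 \pair{\Phi m,\Phi m'}=q^{-1}\pair{m,m'}\;,\quad
 \pair{Nm,m'}=-\pair{m,Nm'}\;,\quad \pair{F^0,F^0}=0\;.
\]
Put $B_Z=\DR(V_pT_Z)=K^Z/K$. We choose the sign of the trace map so that $\pair{b,m'}=b(\res m')$ for $b\in B_Z$, and likewise for $B_Y$.

\item[(d)] \emph{Tangent spaces.} We have $\Lie J_Y=\hdr^1(X;Y)/F^0$, and an invariant differential $\omega$ takes the value $\pair{a,\omega}$ on a tangent vector $a$ (see~\cite[Section~5]{Bes04}; the sign can be read off on $\Lie T_Y=B_Y$, where both equal $a(\res\omega)$). For $P\in J_Y(K)$ near the origin, $\kappa(P)=\exp(\log_{J_Y}P)$~\cite[Example~3.10.1]{BK90}.
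\end{itemize}

\begin{lemma}\label{lift}
Let $V'$ be a semi-stable extension of $V$ by $\Qp(1)^n$, $n\ge0$, and put $B=\DR(\Qp(1)^n)=K^n$. Let $0\to V'\to E\to\Qp\to0$ be semi-stable.
\begin{enumerate}
\item There is a unique lift $e\in\DR(E)$ of $1$ with $\Phi e=e$ and $Ne\in B$.
\item Let $\eta\in F^0\DR(E)$ be any lift of $1$. Then $[E]\mapsto\eta-e$ is a homomorphism
\[
 \Theta:\hst^1(K,V')\to\DR(V')/F^0\;,
\]
compatible with pushout along maps $\Qp(1)^n\to\Qp(1)^{n'}$. It is left inverse to $\exp$, and on $H^1(K,\Qp(1)^n)$ it is given by $\log$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lifts $e$ of $1$ in $\DR(E)^{(1)}$ form a torsor under $\DR(V')^{(1)}=H^{(1)}$. By (b), for exactly one of them the image of $Ne$ in $H^{(1/q)}$ vanishes. The lift $\Phi e$ has the same property, so $\Phi e=e$. This proves (1). By uniqueness, $e$ is compatible with pushouts and Baer sums, and hence so is $\Theta$.

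Suppose that $[E]$ is represented by a cocycle $\sigma\mapsto(\sigma-1)b$, where
\[
 b\in\Bst^{\varphi=1}\otimes V'\;,\qquad Nb\in B\;,\qquad b-a\in\BdR^+\otimes V'
\]
for some $a\in\DR(V')$. Choose a lift $\tilde 1\in E$ of $1$ giving this cocycle. Then $e=\tilde1-b$ and we may take $\eta=\tilde1-b+a$, so $\Theta[E]=a$. By the definition of $\exp$, this applies to $[E]=\exp(a)$, with $b\in\Bcris^{\varphi=1}\otimes V'$. It also applies to the Kummer class of $x\in K^\times$ in one of the factors $\Qp(1)$. There we take $b=\log[x^\flat]\cdot\mathbf 1$ and $a=\log(x)\cdot\mathbf 1$, where $x^\flat$ is a compatible system of $p$-power roots of $x$ and $\mathbf 1$ is the standard basis of $\Dst(\Qp(1))$.
\end{proof}

Applying the lemma to the pullbacks of $E_{Y,Z}$ along $y$ and of $E_{Z,Y}$ along $z$, we obtain classes
\[
 e_y\in\hdr^1(X-Y;Z)\;,\qquad e_z\in\hdr^1(X-Z;Y)\;.
\]
They have residues $y$ and $z$, they are fixed by $\Phi$, and $Ne_y\in B_Z$, $Ne_z\in B_Y$.

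\begin{lemma}\label{thetalog}
We have $\Theta(\kappa[z])=\log_{J_Y}[z]$ in $\Lie J_Y$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{small} with $\Sigma=Y$ to the difference of the two sides, as a function of $z$. They agree when $[z]\in T_Y(K)$, by the last assertion of Lemma~\ref{lift}. They agree when $[z]$ is near the origin, by (d) and because $\Theta\circ\exp$ is the identity.
\end{proof}

\begin{proposition}\label{cup}
The class $e_z$ has the following properties.
\begin{enumerate}
\item For $\omega\in H^0(X,\Omega^1(\log Y))$ we have $\pair{\omega-e_y,e_z}=\int_z\omega$.
\item On $\hdr^1(X;Z)$ the functional $\pair{\,\cdot\,,e_z}$ factors through a map $\lambda:\DR(V_z)\to K$, which is the identity on $\DR(\Qp(1))=K$ and kills $s(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $e_y$ and $e_z$ are fixed by $\Phi$, we have $\pair{e_y,e_z}=q^{-1}\pair{e_y,e_z}$, so this product is $0$. Let $\eta$ be a form of the third kind with residue divisor $z$. By \eqref{zarhin}, (d), Lemma~\ref{thetalog} and (c),
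\[
 \int_z\omega=\pair{\eta-e_z,\omega}=-\pair{e_z,\omega}=\pair{\omega,e_z}\;,
\]
which proves (1).

On $B_Z$ the functional $\pair{\,\cdot\,,e_z}$ is evaluation at $z$. So $\lambda$ exists and is the identity on $K$. For $m\in\hdr^1(X;Z)$ we have $\res m=0$, and (c) gives
\[
 \pair{\Phi m,e_z}=q^{-1}\pair{m,e_z}\;,\qquad \pair{Nm,e_z}=\pair{Ne_z,m}=0\;.
\]
Thus $\lambda\circ s$ kills $(\Phi-q^{-1})H$ and $NH$. These span $H$, because $NH\supset H^{(1/q)}$ by~(b).
\end{proof}

\section{The projection $\Psi$ for curves with semi-stable reduction}
\label{sec:psi}

Let $\bar e_y\in\hdr^1(X-Y)$ be the unique class with residue $y$ which is fixed by $\Phi$ and killed by $N$ (Lemma~\ref{lift} with $n=0$). By uniqueness it is the image of $e_y$, it is compatible with enlarging $Y$, and it is additive in $y$. We view $H$ as the subspace of $\hdr^1(X-Y)$ where the residues vanish. The goal of this section is the following.

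\begin{theorem}\label{psithm}
If $\omega$ is a form of the third kind whose residue divisor $y$ is supported on $X(K)$, then $\Psi(\omega)=[\omega]-\bar e_y$.
\end{theorem}

Choose two distinct smooth rational points on the special fiber of $\XX$. Their residue discs $D$ and $D_0$ are open unit discs, with coordinates $\tau$ and $\tau_0$. Fix $r<1$ in $|K^\times|$, and let $U$ be the rigid space obtained from $X$ by removing the closed discs $\{|\tau|\le r\}\subset D$ and $\{|\tau_0|\le r\}\subset D_0$.

\begin{theorem}[Coleman--Iovita]\label{colio}
There are operators $\Phi$ and $N$ on $\hdr^1(U)$ with the following property. For any $K$-points $x$ and $x_0$, one in each of the removed discs, the restriction map
\[
 \hdr^1(X-\{x,x_0\})\to\hdr^1(U)
\]
is an isomorphism commuting with $\Phi$ and $N$.
\end{theorem}

Restriction is an isomorphism by~\cite{BC94}. The rest is the description of Frobenius and monodromy in~\cite[Section~2]{CI10}, which extends~\cite{CI99} to open curves and is recalled in~\cite[Section~4]{Bes22}. In it, $N$ is given by the residues on the annuli over the double points. The operator $\Phi$ is assembled from the Frobenius on the rigid cohomology of the punctured components of the special fiber, by means of Coleman primitives on the corresponding wide open pieces of $U$. We need only that these constructions take place on $U$ and make no reference to $x$ and $x_0$. The branch of the logarithm is immaterial for the statement, as changing it conjugates $\Phi$ by the exponential of a fixed multiple of $N$.

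Let $\Delta=\{x\in D(K):|\tau(x)|\le|p|^2r\}$.

\begin{lemma}\label{disc}
If $\omega$ is a form of the third kind with residue divisor $x-x'$, where $x,x'\in\Delta$, then $\Psi(\omega)|_U=[\omega|_U]$ in $\hdr^1(U)$.
\end{lemma}
\begin{proof}
The disc $D$ and $U'=X-\{|\tau|\le r\}$ form an admissible covering of $X$, and they meet in the annulus $A=\{r<|\tau|<1\}$. Put
\[
 \xi=\frac{\tau-\tau(x)}{\tau-\tau(x')}\;.
\]
Then $\omega$ is holomorphic on $U'$ and $\omega-\dlog\xi$ is holomorphic on $D$. On $A$ we have $|\xi-1|<|p|^2$, so $\xi^\alpha=\exp(\alpha\log\xi)$ is an analytic unit on $A\times\{|\alpha|\le1\}$. Define a line bundle with connection $\LL_\alpha$ on $X$, with generators $b_1$ on $U'$ and $b_2$ on $D$, by
\[
 b_1=\xi^\alpha b_2\ \text{ on }A\;,\qquad
 \nabla b_1=\alpha\omega\otimes b_1\;,\qquad
 \nabla b_2=\alpha(\omega-\dlog\xi)\otimes b_2\;.
\]
By GAGA over an affinoid base (\cite{Kop74}, \cite[Example~3.2.6]{Con06}), this family comes from an algebraic line bundle with connection on $X\otimes K\langle\alpha\rangle$. It therefore defines an analytic map $\gamma$ from the closed unit disc to $J^\natural$.

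Since $\LL_{\alpha+\beta}=\LL_\alpha\otimes\LL_\beta$, the map $\gamma$ is a homomorphism. Hence $\log_{J^\natural}\gamma(\alpha)=\alpha\gamma'(0)$ for $\alpha\in\Zp$. For $\alpha=1$ the generator $b_1$ extends to a meromorphic section with divisor $x-x'$, so $\gamma(1)$ is the point defined by $\omega$. Thus $\Psi(\omega)=\gamma'(0)$. On $U'$ the family is $(\OO,d+\alpha\omega)$, so under~\eqref{lie} the class $\gamma'(0)$ restricts to $[\omega]$ on $U'$, and hence on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{psithm}]
Put $\delta(y)=\Psi(\omega)-([\omega]-\bar e_y)\in H$. Adding a holomorphic form to $\omega$ does not change this, so $\delta$ is a function of $y$, and it is additive. We check the hypotheses of Lemma~\ref{small} with $\Sigma$ empty.

Let $y=\dv f$. The class $[\dlog f]$ is pulled back by $f$ from $\hdr^1(\mathbb{G}_m)=\DR(\Qp)$, so it is fixed by $\Phi$ and killed by $N$. It therefore equals $\bar e_y$. As $\Psi(\dlog f)=0$, we get $\delta(y)=0$.

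Let $y=x-x'$ with $x,x'\in\Delta$, and let $x_0\in D_0$ be the point $\tau_0=0$. By Theorem~\ref{colio} the isomorphism
\[
 \hdr^1(X-\{x,x_0\})\cong\hdr^1(U)\cong\hdr^1(X-\{x',x_0\})
\]
commutes with $\Phi$ and $N$. It preserves the residue at $x_0$, which can be computed on the annulus $U\cap D_0$. So it takes $\bar e_{x-x_0}$ to $\bar e_{x'-x_0}$, which means that $\bar e_{x-x'}|_U=0$. With Lemma~\ref{disc} this gives $\delta(y)|_U=0$. Finally $H$ injects into $\hdr^1(X-\{x,x_0\})\cong\hdr^1(U)$, so $\delta(y)=0$.
\end{proof}

\section{End of the proof}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{locthm} for $v|p$]
We compute $\Theta(c)\in\DR(V_z)/F^0$ in two ways. By~\eqref{defu} and Lemma~\ref{lift} it is the class of $\log u+s(w)$. Since $c$ is the pushout of $\kappa[y]$, it is also the image of $\omega-e_y\in\hdr^1(X;Z)$, for any form $\omega$ of the third kind with residue divisor $y$. The space $F^0\hdr^1(X;Z)$ of holomorphic forms maps onto $F^0\DR(V_z)$, so we can choose $\omega$ such that
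\[
 \omega-e_y\longmapsto\log u+s(w)\qquad\text{in }\DR(V_z)\;.
\]
Projecting to $H$ and using Theorem~\ref{psithm}, we find $\Psi(\omega)=w\in W$. Hence $\omega=\omega_y$. Applying $\lambda$ instead and using Proposition~\ref{cup}, we find
\[
 \log u=\pair{\omega_y-e_y,e_z}=\int_z\omega_y\;.\qedhere
\]
\end{proof}

Thus $h'_v(y,z)=h_v(y,z)$ at every finite place, and summing over $v$ proves Theorem~\ref{mainthm}.

\end{document}
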